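\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nklt}{Nklt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{On the $\alpha$-Invariants of Fano Manifolds of High Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine Tian's $\alpha$-invariant of every prime Fano $n$-fold of
index $r>\frac{2n}{3}$: it equals $\frac1r$, and hyperplane sections are
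the only divisors that compute it. The same holds for every prime Fano
manifold on which two general points are joined by two lines, and for
every one covered by lines whose evaluation map has small excess locus.
As applications, we show that $\alpha_{m,2}>\frac1r$ for all $m$, and we
give a sharp bound for the multiplicity of a divisor at an arbitrary point.
\end{abstract}

\section{Introduction}

The $\alpha$-invariant of a Fano manifold measures how singular its
pluri-anticanonical divisors can be. Tian \cite{T1} introduced it to
construct K\"ahler--Einstein metrics, and it has since become a basic
invariant in birational geometry. It is hard to compute, because divisors
of all degrees have to be controlled at all points. In high dimensions,
most known values rest either on a large group of symmetries or on the
equations of the manifold.

We work over $\C$ and use the algebraic form of the definition, which
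agrees with the analytic one by Demailly's appendix to \cite{CS}.

\begin{defi}[Tian \cite{T1,T2}]
Let $X$ be a Fano manifold. For a subspace $V\subset H^0(X,-mK_X)$, let
$\mathfrak b_V$ be its base ideal. Put
$$\alpha_{m,k}(X)=\inf_{\dim V=k} m\cdot\lct(X,\mathfrak b_V),\qquad
\alpha_m(X)=\alpha_{m,1}(X),\qquad \alpha(X)=\inf_m\alpha_m(X).$$
\end{defi}

Throughout, $X$ is a Fano manifold of dimension $n\ge2$ with
$\Pic(X)=\Z H$ and $-K_X=rH$, where $H$ is ample. The integer $r$ is the
\emph{index}, and $X$ is \emph{prime} if $H$ is very ample. A \emph{line}
is an irreducible rational curve of $H$-degree one. Any member of $|H|$
shows that $\alpha(X)\le\frac1r$. The difficulty lies in the opposite
inequality.

\begin{ques}\label{q}
Suppose $X$ is covered by lines. Is $(X,D)$ log canonical for every
effective $\Q$-divisor $D\equiv H$? Equivalently, is
$\alpha(X)\ge\frac1r$?
\end{ques}

The answer is yes for smooth hypersurfaces and for threefolds, see
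\cite{Ch,CS}. The argument for hypersurfaces relies on Pukhlikov's
multiplicity bound \cite{Pu}, which is specific to complete
intersections. The closest general results are those of Hwang
\cite{H1,H2}. Using free rational curves and a product theorem of
Viehweg type, he bounded log canonical thresholds at \emph{general}
points of a Fano manifold of Picard number one. This answers Question
\ref{q} for rational homogeneous spaces, where every point is general.
On other manifolds, the worst singularities may occur at points through
which no free line passes.

In this paper we reach those points. Let $F$ be an irreducible component
of the space of lines whose members cover $X$. Let $U\to F$ be its
universal family and $e:U\to X$ the evaluation map. The general fiber of
$e$ has dimension $r-2$. We call
$$U^{\rm exc}=\{u\in U\mid \dim_u e^{-1}(e(u))>r-2\}$$
the \emph{excess locus}, and consider the following two conditions.
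\begin{itemize}
\item[(A)] Two general points of $X$ lie on a connected union of at most
two lines.
\item[(B)] For some covering component $F$, the set $U^{\rm exc}$ is
empty or has dimension at most $2r-4$.
\end{itemize}

\begin{thm}[Main Theorem]\label{main}
Suppose $X$ satisfies {\rm(A)} or {\rm(B)}, and let $D\equiv H$ be an
effective $\Q$-divisor. Then $(X,D)$ is log canonical. It is klt unless
$D$ is a member of $|H|$.

In particular $\alpha(X)\ge\frac1r$. If $|H|\neq\emptyset$, then
$\alpha_m(X)=\alpha(X)=\frac1r$ for every $m\ge1$.
\end{thm}

The theorem needs no equations for $X$, no automorphisms and no
generality in moduli. Recall that a projective manifold is
\emph{conic-connected} if two general points lie on an irreducible conic.

\begin{cor}\label{cor}
We have $\alpha(X)=\frac1r$ in each of the following cases:
\begin{enumerate}
\item $X$ is a prime Fano manifold of index $r>\frac{2n}{3}$;
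\item $X$ is a conic-connected prime Fano manifold of index
$r\ge\frac{n+2}{2}$;
\item $X$ is a smooth hyperplane section of an irreducible compact
Hermitian symmetric space of dimension at least $4$ in its minimal
embedding.
\end{enumerate}
\end{cor}

The description of the extremal divisors has further consequences.

\begin{thm}\label{app}
Suppose $X$ satisfies {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item For every $m\ge1$ we have $\alpha_{m,2}(X)>\frac1r$.
\item The general member of any pencil in $|H|$ is normal with canonical
singularities.
\item If $|H|$ has no base points, then
$$\mult_x D\le n+2-r$$
for every effective $\Q$-divisor $D\equiv H$ and every point $x\in X$.
This bound is sharp.
\end{enumerate}
\end{thm}

We do not settle Question \ref{q} for all manifolds covered by lines.
The last subsection explains what is missing.

The new step is to replace free lines by an arbitrary complete covering
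family of dimension $n-1$. Its evaluation map is generically finite. It
may be badly ramified, but the ramification divisor enters the product
theorem with a favorable sign. It follows that \emph{every} complete
covering family of lines has a member inside a nonempty non-klt locus, so
we are free to choose a family that leads to a contradiction.

Section 2 collects standard facts on discrepancies and lines. Section 3
relates non-klt loci to covering families. We prove the main theorem in
Section 4, and give the applications in Section 5.

\section{Preliminaries on discrepancies and lines}

\subsection{Discrepancies}

Let $\Delta$ be a $\Q$-divisor, not necessarily effective, on a smooth
variety $Y$. For a prime divisor $E$ over $Y$, we write $a(E;Y,\Delta)$
for its \emph{log} discrepancy. The non-klt locus $\Nklt(Y,\Delta)$ is
the union of the centers of all $E$ with $a(E;Y,\Delta)\le0$. It is a
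proper closed subset of $Y$.

If $Y\to Y'$ is dominant, the restriction of $\ord_E$ to $\C(Y')$ is
either trivial or equal to $k\cdot\ord_{E'}$, for a prime divisor $E'$
over $Y'$ and an integer $k>0$ \cite[Lemma 4.1]{BHJ}. In the second case
we say that $E$ \emph{lies over} $E'$. For generically finite maps, the
second case always holds and every $E'$ occurs. We use the ramification
formula in the following form; see the proof of
\cite[Proposition 5.20]{KM}.

\begin{lem}\label{ram}
Let $e:U\to X$ be a generically finite surjective morphism of smooth
projective varieties. Write $K_U=e^*K_X+R$, where $R\ge0$ is the zero
divisor of the Jacobian. If $\ord_E$ restricts to $k\cdot\ord_{E_0}$ on
$\C(X)$, then for every $\Q$-divisor $D$ on $X$,
$$a(E;U,e^*D-R)=k\cdot a(E_0;X,D).$$
Moreover, $e$ maps the center of $E$ onto the center of $E_0$.
\end{lem}

We will also need to prescribe a point on the center of $E$.

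\begin{lem}\label{down}
Let $e:U\to X$ be a surjective morphism from an irreducible projective
variety of dimension $n$, and let $u\in U$ be isolated in its fiber. Let
$E_0$ be a prime divisor over $X$ whose center contains $e(u)$. Then some
prime divisor $E$ over $U$ lies over $E_0$ and has center containing $u$.
\end{lem}

\noindent{\bf Proof:} We may assume that $U$ is normal. Let
$U\to X'\to X$ be the Stein factorization and let $u'\in X'$ be the image
of $u$. By Zariski's main theorem, $U\to X'$ is an isomorphism over a
neighborhood of $u'$.

Let $X''$ be the normalization of $X$ in a Galois closure of
$\C(U)/\C(X)$, and choose $E''$ over $X''$ lying over $E_0$. Its center
contains a point over $e(u)$. The Galois group is transitive on the
points over $e(u)$. Hence the center of some conjugate of $E''$ contains
a point over $u'$. Restricting this conjugate to $\C(U)$ gives $E$.
$\Box$

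\subsection{Lines}

An effective one-cycle of $H$-degree one is irreducible and reduced. So
the normalized space $\mathcal F$ of lines on $X$ is projective. It is
finite over the Chow variety, and it carries a universal $\PP^1$-bundle
$\pi:\mathcal U\to\mathcal F$ with evaluation map $e:\mathcal U\to X$
\cite[II.2]{Ko}. Since $e$ is not constant on any fiber of $\pi$, every
fiber of $e$ is finite over its image in $\mathcal F$. A closed subset
$F'\subset\mathcal F$ is called \emph{covering} if $e(\pi^{-1}(F'))=X$.

The following facts can be found in \cite[II.3, II.5 and IV.4]{Ko}.
\begin{itemize}
\item[(L1)] All lines through a general point of $X$ are free.
\item[(L2)] The map $e$ is smooth of relative dimension $r-2$ at every
point of $\mathcal U$ over a free line. Consequently a free line belongs
to a covering component, and each covering component has dimension
$n+r-3$. If such a component exists, then $r\ge2$.
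\item[(L3)] Only finitely many lines pass through two distinct points.
\item[(L4)] If $F$ is a covering component, any two points of $X$ are
joined by a chain of members of $F$.
\end{itemize}
Fact (L4) uses that the Picard number is one. It is usually stated for
general points with chains of length at most $n$, and it extends to all
points because $F$ is proper.

\section{Non-klt loci and covering families of lines}

In this section $D$ is an effective $\Q$-divisor on $X$ such that
\begin{equation}\label{hyp}
D\equiv tH\ \text{ with } t\le1,\qquad \lfloor D\rfloor=0 .
\end{equation}
We put $Z=\Nklt(X,D)$. Conditions (A) and (B) are not needed here.

\subsection{A product theorem with ramification}

The next proposition is a variant of the product theorems of Viehweg
\cite[Chapter 5]{V} and Hwang \cite{H2}. It makes no smoothness or
flatness assumption on the evaluation map.

\begin{prop}\label{prod}
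Let $F\subset\mathcal F$ be an irreducible covering subset of dimension
$n-1$, and let $U=\pi^{-1}(F)$. Let $E$ be a prime divisor over $U$ that
lies over a divisor $E_0$ with $a(E_0;X,D)\le0$. If $T\subset U$ is the
center of $E$, then
$$e\big(\pi^{-1}(\pi(T))\big)\subset Z.$$
\end{prop}

\noindent{\bf Proof:} The set $e(\pi^{-1}(\pi(T)))$ does not change when
we replace $F$ by a projective birational model over $F$, and $U$ by the
pulled back $\PP^1$-bundle. So we may assume that $F$ and $U$ are smooth.
We may also assume that the restriction of $\ord_E$ to $\C(F)$ is either
trivial or a multiple of $\ord_G$ for a prime divisor $G$ on $F$.

The map $e:U\to X$ is generically finite. Let $R\ge0$ be its ramification
divisor and put $B=e^*D$. Then $B$ is effective and has degree $t\le1$ on
the fibers of $\pi$. By Lemma \ref{ram},
\begin{equation}\label{neg}
a(E;U,B-R)\le0 .
\end{equation}

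\medskip\noindent{\bf Case 1:} the restriction is trivial.

Then $T$ dominates $F$. As $\pi$ has relative dimension one, $T$ is a
prime divisor on $U$, and $E=T$. By (\ref{neg}), its coefficient in $B-R$
is at least $1$. Its coefficient in $B$ is at most $1$, because $B$ has
degree at most $1$ on the fibers. So $T$ has coefficient $1$ in $B$ and
does not appear in $R$. Thus $e$ is \'etale at the generic point of $T$,
and $e(T)$ is a prime divisor with coefficient $1$ in $D$. This
contradicts (\ref{hyp}), so this case does not occur.

\medskip\noindent{\bf Case 2:} the restriction is a multiple of $\ord_G$.

Now $\pi(T)=G$. Put $P=\pi^{-1}(G)$. Let $b$ and $c$ be the coefficients
of $P$ in $B$ and in $R$, and write $B=bP+B'$. The divisor $B'|_P$ is
effective and has degree at most $1$ on the fibers of $P\to G$. Over a
suitable open subset of $F$ meeting $G$, the variety $P$ is smooth, the
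support of $B'|_P$ is \'etale over $G$, and the coefficients of $B'|_P$
are at most $1$.

Over this open set $(P,B'|_P)$ is log canonical. By inversion of
adjunction, so is $(U,P+B')$ along $P$: apply \cite[Theorem 5.50]{KM} to
$(1-\varepsilon)B'$ and let $\varepsilon\to0$. The center $T$ lies in $P$
and dominates $G$, so $a(E;U,P+B')\ge0$. Since $B-R\le(b-c)P+B'$, we get
$$a(E;U,B-R)\ \ge\ a(E;U,P+B')+(1-b+c)\ord_E(P)\ \ge\ (1-b+c)\ord_E(P).$$
We have $\ord_E(P)>0$, so (\ref{neg}) forces
$$a(P;U,B-R)=1-b+c\le0 .$$
Apply Lemma \ref{ram} once more, now to $P$. It shows that $e(P)$ is the
center of a divisor over $X$ with non-positive log discrepancy for
$(X,D)$. Hence $e(P)\subset Z$. $\Box$

\subsection{Lines in the non-klt locus}

\begin{lem}\label{every}
Let $F'\subset\mathcal F$ be any closed covering subset and let $z\in Z$.
Then some member of $F'$ passes through $z$ and is contained in $Z$.
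\end{lem}

\noindent{\bf Proof:} We may assume that $F'$ is irreducible. If
$\dim F'>n-1$, then every fiber of $\pi^{-1}(F')\to X$ has positive
dimension, so its image in $F'$ meets any given ample divisor. Some
component of that divisor is therefore covering. Repeating this, we may
assume $\dim F'=n-1$.

Choose $E_0$ with $a(E_0;X,D)\le0$ whose center contains $z$. Choose $E$
over $\pi^{-1}(F')$ lying over $E_0$. The center of $E$ maps onto that of
$E_0$, so it contains a point $u$ with $e(u)=z$. By Proposition
\ref{prod}, the line $\pi(u)$ lies in $Z$. $\Box$

\begin{lem}\label{good}
Let $F$ be a covering component with universal family $U$. If
$u\in U\setminus U^{\rm exc}$ and $e(u)\in Z$, then the line $\pi(u)$ is
contained in $Z$. In particular, a free line that meets $Z$ is contained
in $Z$.
\end{lem}

\noindent{\bf Proof:} Intersect $F$ with $r-2$ general very ample
divisors through $\pi(u)$. Let $F'$ be a component of the intersection
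through $\pi(u)$; it has dimension $n-1$. The fiber of $e$ has dimension
$r-2$ at $u$ and is finite over its image in $F$. Hence $u$ is isolated
in its fiber of $\pi^{-1}(F')\to X$. In particular this map is
generically finite and surjective.

Choose $E_0$ with $a(E_0;X,D)\le0$ whose center contains $e(u)$. By Lemma
\ref{down}, some $E$ over $\pi^{-1}(F')$ lies over $E_0$ and has center
containing $u$. Proposition \ref{prod} gives the first statement. The
second follows from (L2). $\Box$

\begin{lem}\label{dim}
If $X$ is covered by lines, every irreducible component of $Z$ has
dimension at least $r-1$.
\end{lem}

\noindent{\bf Proof:} Let $z$ be a point that lies on exactly one
component $Z_1$ of $Z$. Fix a covering component $F$, and let
$F_z\subset F$ be the closed set of members that pass through $z$ and lie
in $Z$. The intersection of $r-2$ general very ample divisors on $F$ is
covering, since all fibers of $U\to X$ have dimension at least $r-2$. By
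Lemma \ref{every} it meets $F_z$. Thus $F_z$ is nonempty and
$\dim F_z\ge r-2$. The members of $F_z$ lie in $Z_1$, and by (L3) they
sweep out a set of dimension at least $r-1$. $\Box$

\section{Proof of the main theorem}

The main theorem reduces to the following statement.

\begin{thm}\label{klt}
Suppose $X$ satisfies {\rm(A)} or {\rm(B)}, and $D$ is an effective
$\Q$-divisor satisfying {\rm(\ref{hyp})}. Then $(X,D)$ is klt.
\end{thm}

\noindent{\bf Proof:} Assume that $Z=\Nklt(X,D)$ is not empty.

\medskip\noindent{\bf Case 1:} $X$ satisfies (A).

Choose a general point $y\in X$. Then $y\notin Z$, and all lines through
$y$ are free by (L1). Let $Y$ be their union, a closed subset of $X$. If
one of these lines met $Z$, it would lie in $Z$ by Lemma \ref{good}, and
then $y\in Z$. Therefore
$$Y\cap Z=\emptyset .$$

Now consider the closed set $F'=\pi(e^{-1}(Y))\subset\mathcal F$ of all
lines that meet $Y$. By (A), its members pass through a general point of
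$X$. So $F'$ is covering, because it is proper. By Lemma \ref{every},
some member of $F'$ is contained in $Z$. This line meets $Y$, which is a
contradiction.

\medskip\noindent{\bf Case 2:} $X$ satisfies (B).

Let $F$ be the component given by (B), with evaluation map $e:U\to X$.
Let $W$ be an irreducible component of $e^{-1}(Z)$. It is a component of
$e^{-1}(Z_1)$ for some component $Z_1$ of $Z$. As $X$ is smooth, its
diagonal is locally defined by $n$ equations. Hence $e^{-1}(Z_1)$ is
locally defined by $n$ equations in $U\times Z_1$. By Lemma \ref{dim},
$$\dim W\ \ge\ \dim U+\dim Z_1-n\ \ge\ (n+r-2)+(r-1)-n\ =\ 2r-3 .$$
So $W$ is not contained in the closed set $U^{\rm exc}$. By Lemma
\ref{good}, the line $\pi(u)$ lies in $Z$ for general $u\in W$, and hence
for all $u\in W$.

We have shown that every member of $F$ that meets $Z$ is contained in
$Z$. By (L4) this gives $Z=X$, which is a contradiction. $\Box$

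\bigskip\noindent{\bf Proof of Theorem \ref{main}:} Write
$D=\sum a_iD_i$, where $a_i>0$ and the $D_i\in|d_iH|$ are distinct prime
divisors. Then $\sum a_id_i=1$. So either all $a_i<1$, or $D$ is a single
prime divisor in $|H|$. In the first case, $(X,D)$ is klt by Theorem
\ref{klt}. In the second case, Theorem \ref{klt} applies to
$(1-\varepsilon)D$ for every rational $\varepsilon\in(0,1)$, so $(X,D)$
is log canonical.

Applying this to $\frac1{mr}M$ for $M\in|-mK_X|$, we get
$\alpha_m(X)\ge\frac1r$. If $S\in|H|$, then $mrS\in|-mK_X|$ shows that
equality holds. $\Box$

\bigskip\noindent{\bf Proof of Corollary \ref{cor}:} We begin with (2).
Take an irreducible conic through two general points. Its deformations as
a map from $\PP^1$, with the images of two points fixed, have dimension
at least $2r-n\ge2$. By bend and break, it degenerates to a connected
reducible or non-reduced cycle of degree two through both points. So (A)
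holds; this observation also appears in \cite{IR2}.

For (1) we use a theorem of Hwang and Kebekus \cite[Theorem 3.14]{HK}, in
the form given by Ionescu and Russo \cite{IR1}: a prime Fano $n$-fold of
index $r>\frac{2n}3$ is conic-connected. If $n\ge3$, then
$2r>\frac{4n}{3}\ge n+1$, so we are in case (2). If $n=2$, then $X=\PP^2$
satisfies (A).

For (3), let $X\subset Y$ be the hyperplane section. By the Lefschetz
theorem, $\Pic(X)$ is generated by the hyperplane class, and $Y$ has
index $r+1\ge4$. For every $x\in Y$, the lines on $Y$ through $x$ form an
irreducible subvariety of $\PP(T_xY)$ of dimension $r-1$ that lies in no
hyperplane \cite{LM}. For $x\in X$, such a line lies in $X$ exactly when
it is tangent to $X$ at $x$. So the lines on $X$ through $x$ form a
nonempty set of dimension $r-2$, for every $x\in X$. Thus $X$ is covered
by lines and (B) holds with $U^{\rm exc}=\emptyset$.

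In all three cases $|H|\ne\emptyset$, so $\alpha(X)=\frac1r$. $\Box$

\section{Pencils, multiplicities and a singular cubic threefold}

\subsection{Pencils}

To pass from the classification of extremal divisors to a strict bound
for $\alpha_{m,2}$, we argue as Shi \cite{Sh} does for cubic surfaces.

\medskip\noindent{\bf Proof of Theorem \ref{app}(1):} Log canonical
thresholds take only finitely many values in an algebraic family of
ideals. So it is enough to show that
$\lct(X,\mathfrak b_V)>\frac1{mr}$ for each pencil
$V\subset H^0(X,-mK_X)$.

Suppose this fails for $V$. Then $(X,\frac1{mr}M)$ is not klt for any
member $M$ of the pencil. By Theorem \ref{main}, each member is $mr$
times a prime divisor in $|H|$. Distinct members then have no common
component, so the general member is reduced by Bertini's theorem. This is
impossible, because $mr\ge2$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{app}(2):} Let $S_1,S_2$ be
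distinct members of the pencil and let $\mathfrak b$ be its base ideal.
Both are prime divisors, so $(X,\frac12S_1+\frac12S_2)$ is klt by Theorem
\ref{main}. Hence $a(E;X,0)>\ord_E(\mathfrak b)$ for every prime divisor
$E$ over $X$. Bertini's theorem on a log resolution of $\mathfrak b$ now
shows that $(X,S)$ is plt for a general member $S$. So $S$ is normal and
klt \cite[Theorem 5.50 and Proposition 5.51]{KM}. Being Gorenstein, it is
canonical. $\Box$

\subsection{Multiplicities}

We prove a stronger statement about discrepancies. The device of adding a
general hyperplane section and applying the connectedness theorem is
standard; see \cite{Ch} and \cite{Sh}.

\begin{prop}\label{mld}
Suppose $X$ satisfies {\rm(A)} or {\rm(B)} and $|H|$ has no base points.
Let $D\equiv H$ be an effective $\Q$-divisor, and let $E$ be a prime
divisor over $X$ whose center is a point $x$. Then
$$a(E;X,D)\ge(r-2)\ord_E(\mathfrak m_x).$$
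\end{prop}

\noindent{\bf Proof:} For $r=2$ this is Theorem \ref{main}. Let $r\ge3$
and suppose the inequality fails. The morphism defined by $|H|$ is
finite, so the members of $|H|$ through $x$ have a finite base locus
$\Sigma$. Take general such members $S_1,\dots,S_r$, and a general
$S_0\in|H|$, which is disjoint from $\Sigma$. For small rational
$\varepsilon>0$ put
$$B=(1-\varepsilon)\Big(D+\frac{r-2}{r}\sum_{i=1}^rS_i\Big).$$
The pair $(X,(1-\varepsilon)D)$ is klt by Theorem \ref{main}. By
Bertini's theorem, $(X,B)$ is klt outside $\Sigma$. By our assumption on
$E$, it is not klt at $x$. So $\Nklt(X,B+S_0)$ is the disjoint union of
$S_0$ and a nonempty finite set. On the other hand,
$$-(K_X+B+S_0)\equiv\varepsilon(r-1)H$$
is ample, so this locus is connected by Nadel's vanishing theorem. This
is a contradiction. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{app}(3):} Apply Proposition
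\ref{mld} to the exceptional divisor of the blow-up of $x$. It gives
$n-\mult_xD\ge r-2$.

For sharpness, let $\frac{n+2}2\le r\le n$ and $n\ge3$. Let
$X\subset\PP^{n+1}$ be the Fermat hypersurface of degree $d=n+2-r$. The
points joined to two given points of $X$ by lines on $X$ are cut out by
$2d-1\le n+1$ equations, so (A) holds. If $\zeta^d=-1$, the section
$z_1=\zeta z_0$ is a cone. It has multiplicity $d$ at its vertex
$[1:\zeta:0:\dots:0]$. $\Box$

\subsection{A singular cubic threefold and the remaining case}

By Lemma \ref{good}, a member of a covering component can leave the
non-klt locus only through a point of $U^{\rm exc}$. Condition (B) rules
out such exits, and condition (A) makes them irrelevant. In general our
argument does not control them. The next example shows that a complete
answer to Question \ref{q} has to use the smoothness of $X$ in an
essential way.

\begin{ex}
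Let $V\subset\PP^4$ be the cubic threefold
$$z_4(z_0^2+z_1^2+z_4^2)+z_0z_2^2+z_3^3=0 .$$
Its only singular points are $[1:\pm\sqrt{-1}:0:0:0]$. Both are of type
$A_2$, so $V$ is terminal. It is covered by lines, and its Picard group
is generated by the hyperplane class. The hyperplane section
$S=\{z_4=0\}$ is the surface $z_0z_2^2+z_3^3=0$, which has a transversal
cusp along the line $z_2=z_3=z_4=0$. At a general point of this line $V$
is smooth, and the log canonical threshold of $S$ is $\frac56<1$.
\end{ex}

For smooth $X$ satisfying neither (A) nor (B), Question \ref{q} remains
open.

\begin{thebibliography}{99}

\bibitem{BHJ} S. Boucksom, T. Hisamoto and M. Jonsson, \emph{Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs},
Ann. Inst. Fourier 67 (2017), 743--841.

\bibitem{Ch} I. Cheltsov, \emph{Log canonical thresholds on
hypersurfaces}, Sb. Math. 192 (2001), 1241--1257.

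\bibitem{CS} I. Cheltsov and K. Shramov, \emph{Log canonical thresholds of
smooth Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math.
Surveys 63 (2008), 859--958.

\bibitem{H1} J.-M. Hwang, \emph{Log canonical thresholds of divisors on
Grassmannians}, Math. Ann. 334 (2006), 413--418.

\bibitem{H2} J.-M. Hwang, \emph{Log canonical thresholds of divisors on
Fano manifolds of Picard number 1}, Compos. Math. 143 (2007), 89--94.

\bibitem{HK} J.-M. Hwang and S. Kebekus, \emph{Geometry of chains of
minimal rational curves}, J. Reine Angew. Math. 584 (2005), 173--194.

\bibitem{IR1} P. Ionescu and F. Russo, \emph{Conic-connected manifolds},
J. Reine Angew. Math. 644 (2010), 145--157.

\bibitem{IR2} P. Ionescu and F. Russo, \emph{Remarks on defective Fano
manifolds}, arXiv:1702.00625.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of
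algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LM} J. M. Landsberg and L. Manivel, \emph{On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. 78
(2003), 65--100.

\bibitem{Pu} A. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces},
Izv. Math. 66 (2002), 1243--1269.

\bibitem{Sh} Y. Shi, \emph{On the $\alpha$-invariants of cubic surfaces
with Eckardt points}, Adv. Math. 225 (2010), 1285--1307.

\bibitem{T1} G. Tian, \emph{On K\"ahler--Einstein metrics on certain
K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.

\bibitem{T2} G. Tian, \emph{On one of Calabi's problems}, Proc. Sympos.
Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 543--556.

\bibitem{V} E. Viehweg, \emph{Quasi-projective moduli for polarized
manifolds}, Springer, 1995.

\end{thebibliography}

\end{document}
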